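\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\e{\varepsilon}
\def\k{\kappa}
\def\p{\partial}
\def\ii{\mathrm{i}}
\def\ee{\mathrm{e}}
\def\di{\,\mathrm{d}}
\def\vc{\boldsymbol}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Eigenvalues of Dirichlet Laplacian in thin three-dimensional rods: all thresholds, multiple modes and resonances}
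\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet Laplacian in a finite curved and twisted rod of thickness $\e$ with an arbitrary bounded cross-section. We show that all eigenvalues of order $\e^{-2}$ are given, with their multiplicities and up to any power of $\e$, by a finite system of ordinary differential equations. Near each threshold, simple or multiple, we describe the whole spectrum and the eigenfunctions by complete asymptotic expansions. Above the first threshold the coefficients oscillate in $1/\e$. This cannot be avoided: the power expansions stated by Borisov and Cardone can fail already at order $\e$. Under a symmetry condition at the ends we prove power expansions for thresholds of any multiplicity.
\end{abstract}

\section*{Introduction}

The spectrum of the Dirichlet Laplacian in a tube of thickness $\e$ is organized by the thresholds $\e^{-2}\mu_n$, where $\mu_n$ are the eigenvalues of the cross-section. Most of the literature concerns the first threshold. Infinite curved tubes were studied in \cite{DE}. Two-term asymptotics for the first eigenvalues of finite tubes were found in \cite{BMT}, \cite{FK}, and the regularity assumptions were relaxed in \cite{KS}.

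The work closest to ours is that of Borisov and Cardone \cite{BC}. For a smooth cross-section and a simple $\mu_n$, their Theorem~1.1 states that there are eigenvalues with complete expansions $\e^{-2}\mu_n+\lambda_0+\e\lambda_1+\dots$, and it gives recurrent formulas for the coefficients. They leave open the case of a multiple $\mu_n$, the multiplicities of the perturbed eigenvalues, the existence of other eigenvalues, and the behaviour of the eigenfunctions for $n\geqslant2$.

Effective operators of any order were constructed by adiabatic perturbation theory in \cite{LT}, \cite{HLT}, \cite{HL}, see also \cite{WT}. There the base has no boundary, so the tube has no ends. For an excited mode these operators give quasimodes, while a two-sided description of the spectrum is obtained for the lowest mode. Matrix Hamiltonians for several or degenerate modes appear in \cite{WT}, \cite{SS}, \cite{HGG}. Ends and junctions were treated by means of scattering matrices in \cite{MV}, \cite{Gr}, for tubes which are exact cylinders. In particular, Grieser \cite{Gr} obtained complete expansions which are uniform up to any energy below the second threshold.

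In this paper we treat curvature, twisting and ends together, at all energies of order $\e^{-2}$. We reduce the problem to ordinary differential equations in which different modes interact only through the boundary conditions. From this reduction we answer the four questions of \cite{BC}, with no assumption on the multiplicity of $\mu_n$ or on the boundary of the cross-section. We also show that Theorem~1.1 in \cite{BC} has to be corrected. The ends create boundary layers, which change the coefficients at the first threshold. At higher thresholds they also excite waves running along the rod, and resonances of these waves can destroy the power expansion.

The tools are classical: formal block diagonalization \cite{Wa}, boundary layers \cite{VL}, the operator Rouch\'e theorem \cite{GS}, and Rellich's argument on Puiseux series \cite[Ch.~II]{Ka}. The separation of modes is a one-dimensional version of the adiabatic constructions cited above.

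The results are formulated in Section~1. In Section~2 we rewrite the problem as a first order system. Sections~3--6 contain the proofs of the four theorems.

\section{Formulation of the problem and the main results}

Let $\vc r(s)$, $s\in[0,\ell]$, be an infinitely differentiable curve in $\mathbb R^3$ without self-intersections, parameterized by arc length. Let $(\vc\tau,\vc\eta,\vc\beta)$ be a smooth orthonormal frame with $\vc\tau=\vc r'$, so that
\[
\vc\tau'=\k_1\vc\eta-\k_2\vc\beta,\qquad \vc\eta'=-\k_1\vc\tau+\k_3\vc\beta,\qquad \vc\beta'=\k_2\vc\tau-\k_3\vc\eta .
\]
Let $\omega\subset\mathbb R^2$ be any bounded connected open set, $\Omega:=(0,\ell)\times\omega$, and
\[
\Omega_\e:=\{\vc r(s)+\e\xi_2\vc\eta(s)+\e\xi_3\vc\beta(s):\ (s,\xi)\in\Omega\}.
\]
Throughout, $\e>0$ is small enough. By $\cH_\e$ we denote the Dirichlet Laplacian in $\Omega_\e$, and by $\lambda_1(\e)\leqslant\lambda_2(\e)\leqslant\dots$ its eigenvalues. We put
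\[
q:=\k_1\xi_2-\k_2\xi_3,\qquad p:=1-\e q,\qquad \cR:=\xi_3\p_{\xi_2}-\xi_2\p_{\xi_3}.
\]
A function $\psi$ on $\Omega_\e$ is identified with the function $u=\e p^{1/2}\psi$ on $\Omega$. This identification is unitary in $L_2$. The remainders for eigenfunctions are measured in the norm
\[
\|u\|_\e:=\|\nabla_\xi u\|_{L_2(\Omega)}+\e\|\p_su\|_{L_2(\Omega)}.
\]

Let $\cS$ be the Dirichlet Laplacian in $\omega$ and let $\mu_1<\mu_2<\dots$ be its \emph{distinct} eigenvalues. We denote the eigenspaces by $E_j$ and the orthogonal projectors onto them by $P_j$. Matrices in $E_j$ are written in a real orthonormal basis. Given $n$, we let
\[
E:=E_1\oplus\dots\oplus E_n,\qquad P:=P_1+\dots+P_n,\qquad Q:=1-P.
\]
The letter $e$ stands for an endpoint, $e\in\{0,\ell\}$.

Our first result covers the whole spectrum up to any energy of order $\e^{-2}$.

\begin{thrm}\label{th1}
Let $\mu_n\leqslant\Lambda<\mu_{n+1}$. There exist a complex neighbourhood $\cO$ of $[0,\Lambda]$ and matrices $A_{j,i}(s,z):E_j^2\to E_j^2$, $B_{e,i}(z):E^2\to E$, smooth in $s$, holomorphic in $z\in\cO$ and independent of $\e$, with the following property. Given $K\geqslant1$, consider the problem
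\begin{equation}\label{ode}
\e Y_j'=\sum_{i=0}^K\e^iA_{j,i}(s,z)Y_j,\quad j\leqslant n,\qquad
\sum_{i=0}^K\e^iB_{e,i}(z)Y(e)=0,\quad e\in\{0,\ell\},
\end{equation}
for $Y=Y_1+\dots+Y_n$. Let $z_1,z_2,\dots$ be the zeros in $\cO$ of its characteristic determinant, repeated according to their orders and arranged by their real parts. Then
\[
|\lambda_m(\e)-\e^{-2}z_m|\leqslant C_K\e^{K-2}
\]
for all $m$ such that $\e^2\lambda_m(\e)\leqslant\Lambda$ or $\RE z_m\leqslant\Lambda$. The constant is independent of $m$ and $\e$. The matrices are given by Lemmas~\ref{lm31},~\ref{lm32} and formula (\ref{Pi}).
\end{thrm}

The characteristic determinant is that of the map sending $Y(0)$ to the left hand sides of the two boundary conditions, where $Y$ solves the differential equations. The eigenfunctions are described in Remark~\ref{rm31}.

We now fix a threshold $\mu_n$ of any multiplicity. Let $\cL_n$ be the operator in $L_2((0,\ell);E_n)$ with Dirichlet conditions and the form
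\[
\int_0^\ell\Big(\|\Psi'+\k_3\cR\Psi\|^2_{L_2(\omega)}-\frac{\k_1^2+\k_2^2}{4}\|\Psi\|^2_{L_2(\omega)}\Big)\di s .
\]
For a simple $\mu_n$ this is the operator of \cite{BMT}, \cite{BC}. Let $Z(s,\nu)$ be the matrix solution of the differential equation $\cL_nZ=\nu Z$ with $Z(0)=0$, $Z'(0)=1$. For $j<n$ we let
\[
k_j:=\sqrt{\mu_n-\mu_j},\qquad \theta_j(\e):=k_j\ell/\e\mod 2\pi,
\]
and we define unitary matrices $a_j(s)$ in $E_j$ by
\begin{equation}\label{transport}
a_j'=-P_j(\k_3\cR+\ii k_jq)a_j,\qquad a_j(0)=1.
\end{equation}
The distance to a resonance is measured by
\[
\delta(\theta):=\min_{j<n}\dist\Big(\ee^{2\ii\theta_j},\spec\big(a_j(\ell)^{-1}\overline{a_j(\ell)}\big)\Big).
\]
For $n=1$ the variable $\theta$ is absent and $\delta:=1$. Finally, $\chi_e(s)$ is a smooth cut-off function equal to one near $e$ and to zero for $|s-e|\geqslant\ell/3$.

\begin{thrm}\label{th2}
Let $n\geqslant1$, $L>0$ and $\pm L\notin\spec\cL_n$. Denote $\nu_m(\e):=\lambda_m(\e)-\e^{-2}\mu_n$.

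\emph{(i)} For all small $\e$ there is a matrix $F_\e(\nu):E\to E$, holomorphic for $|\nu|\leqslant L+1$, such that the zeros of $\det F_\e$ are exactly the numbers $\nu_m(\e)$ in this disc, counting multiplicities. For each $K$,
\begin{gather}
F_\e(\nu)=\sum_{i=0}^K\e^iF_i(\nu,\theta(\e))+O(\e^{K+1}),\label{F}\\
F_0=\bigoplus_{j<n}\IM\big(\ee^{\ii\theta_j}a_j(\ell)\big)\oplus Z(\ell,\nu).\nonumber
\end{gather}
The $F_i$ are entire in $\nu$ and are trigonometric polynomials in $\theta$. Dropping the remainder for $K\geqslant4$ moves the zeros in $|\nu|\leqslant L$ by $O(\e^{K-3})$. The eigenfunctions are exactly $u_\e(\nu)c$, $0\ne c\in\ker F_\e(\nu)$, where the linear map $u_\e(\nu)$ satisfies
\begin{equation}\label{u}
u_\e(\nu)=\sum_{i=0}^K\e^i\Big(u_i(s,\xi)+\sum_{j<n,\,\pm}\ee^{\pm\ii k_js/\e}u_i^{j,\pm}(s,\xi)+\sum_e\chi_eu_i^e\big(\tfrac{s-e}{\e},\xi\big)\Big)+O(\e^{K+1}).
\end{equation}
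The coefficients depend on $\nu$, the layers $u_i^e$ decay exponentially, and $u_i^\ell$ depends also on $\theta(\e)$.

\emph{(ii)} Let $\nu_0\in(-L,L)$ be an eigenvalue of $\cL_n$ of multiplicity $r$. For all small $\e$ at least $r$ of the numbers $\nu_m(\e)$ are equal to $\nu_0+O(\e)$.

\emph{(iii)} There is $C_0$ such that for $\delta=\delta(\theta(\e))\geqslant C_0\e$ the numbers $\nu_m(\e)\in[-L,L]$ form one group for each eigenvalue $\nu_0\in(-L,L)$ of $\cL_n$, and there are no others. If $\nu_0$ has multiplicity $r$, its group consists of the eigenvalues of a Hermitian $r\times r$ matrix $M_\e$, and for each $K$
\begin{equation}\label{M}
M_\e=\nu_0+\sum_{i=1}^K\e^iM_i(\theta(\e))+O\big((\e/\delta)^{K+1}\big).
\end{equation}
The $M_i(\theta)$ are Hermitian, analytic on $\{\delta>0\}$, and of order $O(\delta^{-i})$. The matrix $M_\e$ represents $\cH_\e-\e^{-2}\mu_n$ in an orthonormal basis of the corresponding spectral subspace. The elements of this basis have expansions of the form (\ref{u}) with coefficients $O(\delta^{-i})$ depending on $\theta(\e)$ and remainder $O((\e/\delta)^{K+1})$. Their leading terms are eigenfunctions of $\cL_n$.
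\end{thrm}

For $r=1$, item~(iii) gives a simple eigenvalue together with complete expansions for it and for its eigenfunction. For $n=1$ no value of $\e$ is excluded and the coefficients are constant. Since $\cH_\e\geqslant\e^{-2}\mu_1-C$ by (\ref{form}), we obtain complete power expansions for any fixed number of the first eigenvalues. For $n\geqslant2$ the excluded values are rare. Indeed, $\theta_j$ is linear in $1/\e$, so for $0\leqslant\alpha<1$ the set of $\e<\e_0$ with $\delta<C_0\e^{1-\alpha}$ has measure $O(\e_0^{2-\alpha})$. These values are still covered by items~(i) and~(ii).

The next theorem shows that neither the resonances nor the boundary layers can be ignored. If $\mu_j$ is simple, $\phi_j$ denotes a real normalized eigenfunction of $\cS$, and the real normalized eigenfunctions of $\cL_j$ are written as $\Psi(s)\phi_j$.

\begin{thrm}\label{th3}
\emph{(i)} Suppose that $\mu_2$ is simple, $\rho:=(\cR\phi_2,\phi_1)_{L_2(\omega)}\neq0$, and $\k_3$ is non-zero at one of the ends at least. Let $\nu_0$, $\Psi\phi_2$ be any eigenpair of $\cL_2$, and
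\[
g:=\frac{2\sqrt2\,|\rho|}{\sqrt{\ell(\mu_2-\mu_1)}}\big(|\k_3(0)\Psi'(0)|+|\k_3(\ell)\Psi'(\ell)|\big)>0 .
\]
There are a number $\lambda^{(1)}$ and two sequences $\e\to0$ such that the spectrum of $\cH_\e-\e^{-2}\mu_2$ in a fixed neighbourhood of $\nu_0$ consists of
\begin{align*}
&\text{one point}&&\nu_0+\e\lambda^{(1)}+O(\e^2)&&\text{along the first sequence,}\\
&\text{two points}&&\nu_0+\e(\lambda^{(1)}\pm g)+O(\e^2)&&\text{along the second one.}
\end{align*}
In the second case both normalized eigenfunctions satisfy $\|P_ju\|^2_{L_2(\Omega)}\to\frac12$, $j=1,2$. In particular, there is no constant $c$ such that $\cH_\e$ has an eigenvalue $\e^{-2}\mu_2+\nu_0+c\e+o(\e)$ for all small $\e$.

\emph{(ii)} Suppose that $\k_1=\k_2=0$, and let $\nu_0$, $\Psi\phi_1$ be the $m$-th eigenpair of $\cL_1$. Then
\begin{gather*}
\lambda_m(\e)=\e^{-2}\mu_1+\nu_0+\e^2\lambda^{(2)}+\e^3\lambda^{(3)}+O(\e^4),\\
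\lambda^{(3)}=4\big\|(\cS-\mu_1)^{-3/4}\cR\phi_1\big\|^2_{L_2(\omega)}\sum_e\k_3(e)^2\Psi'(e)^2 .
\end{gather*}
\end{thrm}

For the rectangle $\omega=(0,\pi)\times(0,1)$ the eigenvalue $\mu_2$ is simple and $|\rho|=4/(3\pi)$. Both properties pass to smooth subdomains from a sequence exhausting the rectangle, since the first eigenvalues converge and their eigenfunctions converge in $W_2^1$. Hence item~(i) contradicts Theorem~1.1 in \cite{BC} under the hypotheses of that paper. It also shows that the error $O(\e)$ in Theorem~\ref{th2}(ii) cannot be improved by adding a third term.

Item~(ii) concerns the first threshold. For $q=0$ the recurrence in \cite[Lemma~3.1]{BC} gives zero for the coefficient at $\e^3$, whereas $\lambda^{(3)}>0$ if $\cR\phi_1\neq0$ and the rod is twisted at an end. Both discrepancies have the same origin. In the notation of \cite{BC}, the corrector $\widetilde\psi_2$ takes the value $2\k_3(e)\Psi_0'(e)(\cS_n^\bot-\lambda_n)^{-1}\cR\phi_n$ at $s=e$. So the approximate eigenfunctions used there violate, in general, the Dirichlet condition at the ends.

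The last theorem gives a class of rods for which power expansions hold at all thresholds. It contains all rods which are straight and untwisted near their ends. We do not claim that its hypothesis is necessary.

\begin{thrm}\label{th4}
Suppose that at both ends the Taylor series of $\k_1$, $\k_2$ are even and that of $\k_3$ is odd. Let $n$ be arbitrary and let $\nu_0$ be an eigenvalue of $\cL_n$ of multiplicity $r$. Then for all small $\e$ the operator $\cH_\e$ has $r$ eigenvalues, counting multiplicities, with complete asymptotic expansions
\[
\e^{-2}\mu_n+\nu_0+\sum_{i=1}^\infty\e^i\lambda^{(i)}_a,\qquad a=1,\dots,r,
\]
where $\lambda_a^{(i)}$ are real constants.
\end{thrm}

\section{Change of variables}

Let $D:=\p_s+\k_3\cR$. In the variables $(s,\xi)$ the volume element is $\e^2p\di s\di\xi$, and $|\nabla\psi|^2=p^{-2}|D\psi|^2+\e^{-2}|\nabla_\xi\psi|^2$, see \cite[Sec.~2]{BC}. We substitute $u=\e p^{1/2}\psi$ and integrate by parts. Then $\e^2\cH_\e$ becomes the operator $\cA_\e$ in $L_2(\Omega)$ with the form
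\begin{equation}\label{form}
\int_\Omega\big(|\nabla_\xi u|^2+\e^2p^{-2}|Du|^2+\e^2V|u|^2\big),\qquad
V:=-\frac{\k_1^2+\k_2^2}{4p^2}+\frac{D^2p}{2p^3}-\frac{5(Dp)^2}{4p^4},
\end{equation}
on $\mathring W_2^1(\Omega)$. This form is equivalent to $\|u\|_\e^2$ uniformly in $\e$. By the minimax principle and separation of variables, the first eigenvalue of $\cA_\e$ is bounded, and each bounded interval contains $O(\e^{-1})$ eigenvalues.

Let $t:=s/\e$ and $v:=\e p^{-2}Du$. The equation $\cA_\e u=zu$ is equivalent to the system
\begin{equation}\label{sys}
\p_tU=GU,\qquad U=\begin{pmatrix}u\\v\end{pmatrix},\qquad
G:=\begin{pmatrix}-\e\k_3\cR&p^2\\ \cS-z+\e^2V&-\e\k_3\cR\end{pmatrix}
\end{equation}
with $u(0)=u(\ell)=0$. Here and below the values at the ends refer to the variable $s$. We write $[U]_1$ for the first component of a pair.

Denote $\cV:=\mathring W_2^1(\omega)$, $X:=\cV\times L_2(\omega)$, $X':=L_2(\omega)\times\cV^*$. The operator $\cR$ is antisymmetric. It is bounded from $\cV$ to $L_2(\omega)$ and, by duality, from $L_2(\omega)$ to $\cV^*$. Therefore $G:X\to X'$ is bounded and smooth in $(s,\e)$. This is why no regularity of $\p\omega$ is needed. The first Taylor coefficients of $G$ in $\e$ are
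\begin{equation}\label{G012}
G_0=\begin{pmatrix}0&1\\ \cS-z&0\end{pmatrix},\quad
G_1=-\begin{pmatrix}\k_3\cR&2q\\0&\k_3\cR\end{pmatrix},\quad
G_2=\begin{pmatrix}0&q^2\\-\frac{\k_1^2+\k_2^2}4&0\end{pmatrix}.
\end{equation}
The projectors $P_j$, $P$, $Q$ act on pairs componentwise and commute with $G_0$.

On the interval $0<t<\ell/\e$ with the measure $\mathrm dt$ we introduce the spaces
\[
\cY:=L_2(X'),\qquad \cX:=\{U\in L_2(X):\ \p_tU\in\cY,\ Qu(0)=Qu(\ell)=0\}.
\]
The values $PU(e)$ are bounded by $C\|U\|_\cX$ uniformly in $\e$. We define
\[
\cT(z):\cX\to\cY\times E^2,\qquad \cT(z)U:=\big((\p_t-G)U,\,Pu(0),\,Pu(\ell)\big).
\]

We use the following facts from \cite{GS}. A characteristic value of a holomorphic family of Fredholm operators is a point where it is not invertible. Its multiplicity is the sum of the lengths of a canonical system of Jordan chains. For matrices this is the order of the zero of the determinant. The multiplicity does not change under multiplication by invertible holomorphic families or under a direct sum with such a family. The Rouch\'e theorem says the following. Let $T$, $T_1$ be holomorphic near the closure of a rectangle or a disc, and let $T$ be Fredholm. If $T$ is invertible on the boundary and $\|T^{-1}T_1\|<1$ there, then $T$ and $T+T_1$ have equally many characteristic values inside, counting multiplicities.

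\begin{lmm}\label{lm21}
The operator $\cT(z)$ is Fredholm. Its characteristic values are the eigenvalues of $\cA_\e$, with the same multiplicities. For $z$ in a bounded set,
\begin{equation}\label{res}
\|\cT(z)^{-1}\|\leqslant C/\dist(z,\spec\cA_\e)
\end{equation}
with $C$ independent of $\e$.
\end{lmm}

\begin{proof}
Boundary data in $E\subset\cV$ can be lifted by cut-off functions supported on $t$-intervals of unit length. So it suffices to consider zero data. Then the equation $(\p_t-G)U=(f_1,f_2)$ is equivalent to
\[
v=p^{-2}(\e Du-f_1),\qquad (\cA_\e-z)u=-f_2-\e D(p^{-2}f_1),\qquad u\in\mathring W_2^1(\Omega).
\]
The right hand side of the second equation is a functional on the form domain. If both are normed with the measure $\mathrm dt$, its norm is at most $C\|(f_1,f_2)\|_\cY$. The spectral theorem yields (\ref{res}) for $u$, and the system then gives the bounds for $v$ and $\p_tv$.

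The family $\cT(z)$ is affine in $z$, and its derivative $U\mapsto((0,u),0,0)$ is compact. Hence it is Fredholm. A Jordan chain of length two would give $(\cA_\e-z)u_1=u_0\ne0$ and $(\cA_\e-z)u_0=0$. This is impossible for a self-adjoint operator.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

We first construct formal solutions of (\ref{sys}) inside the rod and near its ends. Then we prove that they account for the whole spectrum. Let $d:=(\mu_{n+1}-\Lambda)/2$ and
\[
\cO:=\{z:\ -1<\RE z<\Lambda+d,\ |\IM z|<d\}.
\]
All estimates in this section are uniform in $z\in\overline\cO$. We denote $\cS_j^{-1}:=(\cS-\mu_j)^{-1}(1-P_j)$.

\begin{lmm}\label{lm31}
For each $j$ there are maps $\Phi_{j,i}(s,z):E_j^2\to X$ and $A_{j,i}(s,z):E_j^2\to E_j^2$, smooth in $s$ and polynomial in $z$, such that the formal series $\Phi_j=\sum\e^i\Phi_{j,i}$, $A_j=\sum\e^iA_{j,i}$ satisfy
\begin{equation}\label{inter}
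G\Phi_j=\e\Phi_j'+\Phi_jA_j .
\end{equation}
Namely, $\Phi_{j,0}$ is the embedding, $A_{j,0}$ is the restriction of $G_0$ to $E_j^2$, and for $i\geqslant1$
\begin{equation}\label{rec}
\begin{gathered}
A_{j,i}=-P_jT_i,\qquad \Phi_{j,i}=\cS_j^{-1}(G_0T_i+T_iA_{j,0}),\\
T_i:=\Phi_{j,i-1}'-\sum_{l=1}^iG_l\Phi_{j,i-l}+\sum_{l=1}^{i-1}\Phi_{j,l}A_{j,i-l}.
\end{gathered}
\end{equation}
\end{lmm}

\begin{proof}
The coefficient at $\e^i$ in (\ref{inter}) gives the equation
\[
G_0\Phi_{j,i}-\Phi_{j,i}A_{j,0}-A_{j,i}=T_i.
\]
By induction $T_i$ takes values in $X'$. The operators $\cS_j^{-1}$ and $\cS_j^{-1}G_0$ map $X'$ into $X$, so $\Phi_{j,i}$ takes values in $X$. Since $G_0^2=\cS-z$ and $A_{j,0}^2=\mu_j-z$, we have
\[
G_0\Phi_{j,i}-\Phi_{j,i}A_{j,0}=\cS_j^{-1}(G_0^2T_i-T_iA_{j,0}^2)=(1-P_j)T_i.\qedhere
\]
\end{proof}

In particular, $P_j\Phi_{j,i}=0$ for $i\geqslant1$, and
\begin{equation}\label{first}
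\begin{gathered}
A_{j,1}=P_jG_1,\qquad A_{j,2}=P_j(G_2+G_1\Phi_{j,1}),\\
\Phi_{j,1}=\cS_j^{-1}\begin{pmatrix}2(\mu_j-z)q&2\k_3\cR\\ \k_3(\cS+\mu_j-2z)\cR&2(\cS-z)q\end{pmatrix}.
\end{gathered}
\end{equation}
By $\Phi_i:E^2\to X$ and $A_i:E^2\to E^2$ we denote the maps which coincide with $\Phi_{j,i}$ and $A_{j,i}$ on $E_j^2$, $j\leqslant n$.

The functions $Q[\Phi_i]_1$ need not vanish at the ends, and we cancel their values by boundary layers. Near $e$ we use the variable $t=(s-e)/\e$. It ranges over $t>0$ for $e=0$ and over $t<0$ for $e=\ell$. By Taylor's formula, $G$ expands there as $G_0+\sum_{l\geqslant1}\e^lG_l^e(t)$, where $G_l^e$ are polynomials in $t$. Let $\cY_\beta$ and $\cX_\beta$ be the analogues of $\cY$ and $\cX$ on the half-line, with the weight $\ee^{\beta|t|}$ and without boundary conditions. We call $\beta$ admissible if
\[
\max_{j\leqslant n}\RE\sqrt{\mu_j-z}<\beta<\sqrt{\mu_{n+1}-\RE z}.
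\]
Such $\beta$ exist for each $z\in\overline\cO$, because $(\RE\sqrt\zeta)^2\leqslant\max(\RE\zeta,0)+|\IM\zeta|/2$.

\begin{lmm}\label{lm32}
There are unique maps $W_i^e$, $i\geqslant1$, which send $E^2$ into $\cX_\beta$ for all admissible $\beta$ and satisfy
\begin{equation}\label{layer}
(\p_t-G_0)W_i^e=\sum_{l=1}^{i-1}G_l^eW_{i-l}^e,\qquad Q\big[W_i^e|_{t=0}+\Phi_i(e)\big]_1=0 .
\end{equation}
They are holomorphic in $z$, and $PW_1^e=0$.
\end{lmm}

\begin{proof}
Let $e=0$; the other end is similar. We show that the problem
\[
(\p_t-G_0)W=f\in\cY_\beta,\qquad Q[W(0)]_1=h\in Q\cV,
\]
has a unique solution in $\cX_\beta$. It splits into two parts. By the lower bound for $\beta$, the only solution of the finite-dimensional part is
\[
PW(t)=-\int_t^\infty\ee^{(t-t')A_0}Pf(t')\di t'.
\]
For $u=Q[W]_1$ we get the equation $-\p_t^2u+(\cS-z)u=-Q(\p_tf_1+f_2)$. We subtract a compactly supported lift of $h$ and put $u=\ee^{-\beta t}\varphi$. The real part of the resulting form is
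\begin{equation}\label{coerc}
\int\big(\|\p_t\varphi\|^2+\|\nabla_\xi\varphi\|^2-(\RE z+\beta^2)\|\varphi\|^2\big)\di t,
\end{equation}
where the norms are those of $L_2(\omega)$. By the upper bound for $\beta$ it is coercive on functions with values in $Q\cV$. The Lax--Milgram lemma gives $u$, and the system gives the second component.

By uniqueness, the solution does not depend on $\beta$. For a fixed $\beta$ it is locally holomorphic in $z$. The admissible $\beta$ form an open interval, so multiplication by $G_l^e(t)$ maps $\bigcap_\beta\cX_\beta$ into $\bigcap_\beta\cY_\beta$. The lemma follows by induction on $i$.
\end{proof}

We put $W_0^e:=0$ and define
\begin{equation}\label{Pi}
\Pi_{e,i}:=P\big(\Phi_i(e)+W_i^e|_{t=0}\big):E^2\to E^2,\qquad B_{e,i}:=[\Pi_{e,i}]_1 .
\end{equation}
Thus $\Pi_{e,0}=1$ and $\Pi_{e,1}=P\Phi_1(e)$. From now on $K$ is fixed, and $\Phi$, $A$, $W^e$, $\Pi_e$, $B_e$ denote the sums of the corresponding series over $i\leqslant K$.

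We turn to the justification. We have $\cX=P\cX\oplus Q\cX$, and $P\cX$ is the Sobolev space $W_2^1$ of functions with values in $E^2$. For $Y\in P\cX$ we let
\begin{gather*}
\cU Y:=\Phi Y+\sum_e\chi_eW^e\big(\tfrac{s-e}\e\big)Y(e),\\
\cE(z)Y:=\big((\p_t-A)Y,\,B_0Y(0),\,B_\ell Y(\ell)\big).
\end{gather*}
In the last formula $B_0$ and $B_\ell$ are the sums $B_e$ for $e=0,\ell$. By (\ref{layer}), $\cU$ maps $P\cX$ into $\cX$, and
\begin{equation}\label{Uprop}
\begin{gathered}
\|\cU Y-Y\|_\cX\leqslant C\e\|Y\|_\cX,\qquad P(\cU Y)(e)=\Pi_eY(e),\\
\big\|(\p_t-G)\cU Y-\Phi(\p_t-A)Y\big\|_\cY\leqslant C\e^{K+1}\|Y\|_\cX .
\end{gathered}
\end{equation}
Indeed, (\ref{inter}) gives the last estimate for the term $\Phi Y$. For the layers it follows from (\ref{layer}): the Taylor remainder of $G$ is $O(\e^{K+1}(1+|t|)^{K+1})$, the layers decay exponentially, and so the terms containing $\chi_e'$ are exponentially small.

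Let $\cT_Q:=\p_t-G_0:Q\cX\to Q\cY$. The form (\ref{coerc}) with $\beta=0$ is coercive on any interval. Hence $\cT_Q$ has an inverse bounded uniformly in $\e$.

\begin{lmm}\label{lm33}
There are operators $\cJ=1+O(\e)$ in $\cX$ and $\cJ'=1+O(\e)$ in $\cY\times E^2$, holomorphic in $z$, such that
\begin{equation}\label{fact}
(\cJ')^{-1}\cT\cJ=\cE\oplus\cT_Q+O(\e^{K+1}).
\end{equation}
The same is true if the boundary values in $\cT$ and $\cE$ are replaced by $PU(0)$ and $\Pi_0Y(0)$, respectively.
\end{lmm}

\begin{proof}
For $U\in\cX$, $f\in\cY$ and $b\in E^2$ we put
\[
\cJ U:=\cU PU+QU,\qquad \cJ'(f,b):=\big(\Phi Pf+(\p_t-G)\cT_Q^{-1}Qf,\ b\big).
\]
Both operators are $1+O(\e)$ by (\ref{Uprop}) and because $G-G_0=O(\e)$. On $Q\cX$ the operators $\cT\cJ$ and $\cJ'(\cE\oplus\cT_Q)$ coincide. On $P\cX$ their boundary components coincide, and their first components differ by $O(\e^{K+1})$ by (\ref{Uprop}). The same argument applies to the second choice of boundary values.
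\end{proof}

Let $\varrho:=C_1\e^{K+1}$ and consider the set
\begin{equation}\label{rect}
\{z:\ |\IM z|<\varrho,\ \dist(\RE z,\spec\cA_\e)<\varrho\}.
\end{equation}
Its components are rectangles with disjoint projections on the real axis. A bounded interval contains $O(\e^{-1})$ eigenvalues. So the rectangles meeting the half-plane $\RE z\leqslant\Lambda$ have diameter $O(\e^K)$ and lie in $\cO$.

If $C_1$ is large, then by (\ref{res}) the product of $\|((\cJ')^{-1}\cT\cJ)^{-1}\|$ and the norm of the remainder in (\ref{fact}) is less than one outside (\ref{rect}). Hence $\cE$ is invertible there. By the Rouch\'e theorem and Lemma~\ref{lm21}, each of the above rectangles contains as many characteristic values of $\cE$ as eigenvalues of $\cA_\e$.

Multiplying $\cE$ from the right by the inverse of the operator $Y\mapsto((\p_t-A)Y,Y(0))$, we get a block triangular operator. Its diagonal blocks are the identity and the characteristic matrix of (\ref{ode}). So the characteristic values of $\cE$ are the numbers $z_m$, with multiplicities. Counting the rectangles from the left, we see that $z_m$ and $\e^2\lambda_m(\e)$ lie in the same rectangle. Theorem~\ref{th1} is proved.

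\begin{rmrk}\label{rm31}
Let $U$ correspond to an eigenfunction with an eigenvalue $z\in\cO$, and $\|U\|_\cX=1$. Applying (\ref{fact}) to $\cJ^{-1}U$, we get $U=\cU Y+O(\e^{K+1})$ with $\cE(z)Y=O(\e^{K+1})$. No separation of the eigenvalues is needed here.
\end{rmrk}

\section{Proof of Theorem~\ref{th2}}

In this section $\mu_n<\Lambda<\mu_{n+1}$, $z=\mu_n+\e^2\nu$, $|\nu|\leqslant L+1$, and $K\geqslant2$. We write $Y=(y,w)$ and $Y_j=(y_j,w_j)$. We begin with the differential equations in (\ref{ode}).

Let $j=n$ and $w_n=\e\widetilde w$. The lower left block of $A_{n,1}$ is zero. Hence
\begin{equation}\label{slow}
\begin{pmatrix}y_n\\ \widetilde w\end{pmatrix}'=\widetilde A(s,\nu,\e)\begin{pmatrix}y_n\\ \widetilde w\end{pmatrix},
\end{equation}
where $\widetilde A$ is a polynomial in $\nu$ and $\e$. By (\ref{G012}) and (\ref{first}), for $\e=0$ this system is
\begin{align*}
y_n'&=\widetilde w-\k_3P_n\cR y_n,\\
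\widetilde w'&=-\k_3P_n\cR\widetilde w-\Big(\nu+\frac{\k_1^2+\k_2^2}4+\k_3^2P_n\cR(1-P_n)\cR\Big)y_n .
\end{align*}
This is the equation $\cL_ny_n=\nu y_n$. The fundamental matrix of (\ref{slow}) is entire in $(\nu,\e)$.

Let $j<n$. The system has the form $\e Y_j'=\sum_l\e^lA^{(l)}(s,\nu)Y_j$. The constant matrix $A^{(0)}$ has the eigenvalues $\pm\ii k_j$ with the eigenspaces $\{(a,\pm\ii k_ja):a\in E_j\}$. By Gronwall's lemma the propagator is bounded uniformly in $\e$. We look for formal solutions $\ee^{\pm\ii k_js/\e}\sum_i\e^i\Xi_i^\pm(s)$ and get
\[
(A^{(0)}\mp\ii k_j)\Xi_{i+1}^\pm=(\Xi_i^\pm)'-\sum_{l=1}^{i+1}A^{(l)}\Xi^\pm_{i+1-l},\qquad i\geqslant-1,\quad\Xi_{-1}^\pm:=0.
\]
The projection on the eigenspace for $\pm\ii k_j$ is a linear differential equation for the component of $\Xi_i^\pm$ in this eigenspace. For $i\geqslant1$ we solve it with zero initial value. The other projection determines the complementary component of $\Xi_{i+1}^\pm$.

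For $i=0$ the differential equation is (\ref{transport}) or its complex conjugate. Thus $\Xi_0^+=(a_j,\ii k_ja_j)$ and $\Xi_0^-=\overline{\Xi_0^+}$. The parameter $\nu$ first enters $A^{(2)}$, as the lower left block $-\nu$. Therefore
\begin{equation}\label{nudep}
\Xi_1^\pm(s,\nu)=\Xi_1^\pm(s,0)\pm\frac{\ii\nu s}{2k_j}\Xi_0^\pm(s).
\end{equation}
By Duhamel's formula these series are the asymptotic expansions of a fundamental system of solutions. In particular,
\begin{equation}\label{fast}
Y_j(s)=\begin{pmatrix}\RE\mathrm a&k_j^{-1}\IM\mathrm a\\-k_j\IM\mathrm a&\RE\mathrm a\end{pmatrix}Y_j(0)+O(\e|Y_j(0)|),\qquad \mathrm a:=\ee^{\ii k_js/\e}a_j(s).
\end{equation}

\emph{Proof of item (i).} The propagator of the whole system is $O(\e^{-1})$, and the $t$-interval has length $\ell/\e$. So the inverse of $Y\mapsto((\p_t-A)Y,\Pi_0Y(0))$ is $O(\e^{-2})$. By the second part of Lemma~\ref{lm33}, the operator
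\[
\cT_c:\cX\to\cY\times E^2,\qquad \cT_cU:=\big((\p_t-G)U,\,PU(0)\big),
\]
is invertible and $\|\cT_c^{-1}\|\leqslant C\e^{-2}$. Let $\Theta:=\sum_{j<n}k_jP_j+\e P_n$. For $c\in E$ we define
\[
U_\e(\nu)c:=\cT_c^{-1}\big(0,(0,\Theta c)\big),\qquad u_\e(\nu):=[U_\e(\nu)]_1,\qquad F_\e(\nu)c:=P\big(u_\e(\nu)c\big)(\ell).
\]
Thus $U_\e(\nu)c$ is the exact solution of (\ref{sys}) with $u(0)=0$, $Pv(0)=\Theta c$ and $Qu(\ell)=0$. The eigenfunctions are those solutions for which $F_\e(\nu)c=0$. The operator $\cT\cT_c^{-1}$ is block triangular with the diagonal blocks $1$, $1$, $F_\e\Theta^{-1}$. By Lemma~\ref{lm21} the order of a zero of $\det F_\e$ is the multiplicity of the eigenvalue.

Let $Y$ solve $\p_tY=AY$ with
\begin{equation}\label{init}
Y(0)=\Pi_0^{-1}(0,\Theta c)=\big(1-\e P\Phi_1(0)+O(\e^2)\big)(0,\Theta c).
\end{equation}
By (\ref{first}), the lower right block of $P_n\Phi_1$ contains the factor $\mu_n-z=O(\e^2)$. Hence
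\[
y(0)=O(\e),\qquad w_j(0)=k_jP_jc+O(\e)\quad(j<n),\qquad \widetilde w(0)=P_nc+O(\e).
\]
All these quantities have power expansions in $\e$. It follows that $Y$ is bounded and $\|Y\|_\cX=O(\e^{-1/2})$. By (\ref{Uprop}) and the bound for $\cT_c^{-1}$,
\begin{equation}\label{approx}
\|U_\e(\nu)c-\cU Y\|_\cX=O(\e^{K-3/2}),\qquad F_\e(\nu)c=B_\ell Y(\ell)+O(\e^{K-3/2}).
\end{equation}
We insert here the expansions of $Y$ found above and expand $\Phi_i$, $W_i^e$, $\Pi_{e,i}$ in powers of $z-\mu_n=\e^2\nu$. Each resulting coefficient is independent of $K$ once $K$ is large. Since $K$ is arbitrary, we arrive at (\ref{F}) and (\ref{u}). The leading term is
\begin{equation}\label{lead}
u_\e(\nu)c=\sum_{j<n}\IM\big(\ee^{\ii k_js/\e}a_j(s)\big)P_jc+Z(s,\nu)P_nc+O(\e),
\end{equation}
and the same computation at $s=\ell$ gives $F_0$. We also note that by (\ref{init}) and (\ref{fast})
\begin{equation}\label{small}
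Y_j=O(\e^2)\quad\text{for } j<n,\quad\text{if } c\in E_n .
\end{equation}

It remains to consider the truncation of (\ref{F}). We have $F_\e^{-1}b=\Theta^{-1}Pv(0)$, where $(u,v)=\cT^{-1}(0,0,b)$. Hence (\ref{res}) yields
\[
\|F_\e(\nu)^{-1}\|\leqslant C\e^{-3}/\min_m|\nu-\nu_m(\e)|.
\]
We repeat the argument with the rectangles (\ref{rect}) in the $\nu$-plane, taking $\varrho=C_1\e^{K-2}$. The rectangles have diameter $O(\e^{K-3})$. Those meeting the disc $|\nu|\leqslant L$ contain equally many zeros of the exact and the truncated determinants, and there are no zeros outside the rectangles.

\emph{Proof of item (ii).} Let $\Psi\in\ker(\cL_n-\nu_0)$, $z=\mu_n+\e^2\nu_0$ and $(u,v):=U_\e(\nu_0)\Psi'(0)$. By (\ref{first}), (\ref{slow}), (\ref{approx}) and (\ref{small}),
\begin{align*}
u&=\Psi+O(\e)&&\text{in } L_2(\Omega),\\
v&=\e(\Psi'+\k_3\cR\Psi)+O(\e^2)&&\text{in } L_2((\ell/3,2\ell/3)\times\omega).
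\end{align*}
Interchanging the roles of the ends, we get a solution $(\widehat u,\widehat v)$ of (\ref{sys}) with the same two properties and with $\widehat u(\ell)=0$. Let $\chi(s)$ be smooth, equal to one for $s\leqslant\ell/3$ and to zero for $s\geqslant2\ell/3$. The function $f:=\chi u+(1-\chi)\widehat u$ belongs to $\mathring W_2^1(\Omega)$, and
\[
(\cA_\e-z)f=-2\e\chi'(v-\widehat v)-\e^2(u-\widehat u)D(\chi'p^{-2})=O(\e^3)\quad\text{in } L_2(\Omega).
\]
Since $f=\Psi+O(\e)$, these functions form a space of dimension $r$, and $\|(\cA_\e-z)f\|\leqslant C\e^3\|f\|$ on it. The claim follows from the spectral theorem.

\emph{Proof of item (iii).} We remove from the disc $|\nu|\leqslant L$ small disjoint open discs centred at the eigenvalues of $\cL_n$. For $j<n$ the $j$-th block of $F_0$ equals
\[
\frac{\ee^{-\ii\theta_j}}{2\ii}a_j(\ell)\big(\ee^{2\ii\theta_j}-a_j(\ell)^{-1}\overline{a_j(\ell)}\big),
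\]
and $a_j(\ell)$ is unitary. Hence $\|F_0^{-1}\|\leqslant C/\delta$ on the remaining set. For large $C_0$ we get $\|F_0^{-1}(F_\e-F_0)\|\leqslant1/2$ there. The order of the zero of $\det Z(\ell,\nu)$ at $\nu_0$ is $r$, by the argument of Lemma~\ref{lm21}. By the Rouch\'e theorem the disc around $\nu_0$ contains exactly $r$ numbers $\nu_m(\e)$, and there are none outside the small discs.

We denote these numbers by $\widehat\nu_1,\dots,\widehat\nu_r$. Let $\widehat u_a$ be the associated orthonormal eigenfunctions, $\widehat U_a=(\widehat u_a,\widehat v_a)$ the solutions of (\ref{sys}), and $\gamma_a:=\e^{-1}P_n\widehat v_a(\ell)$. For $b\in E_n$ the function $U^b:=U_\e(\nu)F_\e(\nu)^{-1}b$ solves (\ref{sys}), and its first component satisfies $u^b(0)=0$, $u^b(\ell)=b$. Green's formula gives
\[
(\nu-\widehat\nu_a)(u^b,\widehat u_a)_{L_2(\Omega)}=(b,\gamma_a).
\]
The resolvent of $\cA_\e$ has simple poles, with eigenfunctions as residues. So the singular part of $U^b$ in the disc around $\nu_0$ is
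\begin{equation}\label{poles}
\sum_{a=1}^r\frac{(b,\gamma_a)}{\nu-\widehat\nu_a}\,\widehat U_a .
\end{equation}
In the same way, the residue of $Z(s,\nu)Z(\ell,\nu)^{-1}b$ at $\nu_0$ is $\sum_a(b,\Psi_a'(\ell))\Psi_a$, where $\Psi_a$ is an orthonormal basis of $\ker(\cL_n-\nu_0)$. The vectors $\Psi_a'(\ell)$ are linearly independent by uniqueness for the Cauchy problem. We choose $b_1,\dots,b_r\in E_n$ biorthogonal to them.

Let $N_\e(\nu)c:=\e^{-1}P_nv(\ell)$, where $(u,v)=U_\e(\nu)c$. Integrating over the boundary of the disc, we define
\[
f_a:=\frac1{2\pi\ii}\oint u^{b_a}\di\nu,\qquad
\Gamma^{(l)}_{a'a}:=\frac1{2\pi\ii}\oint(\nu-\nu_0)^l\big(N_\e F_\e^{-1}b_a,b_{a'}\big)\di\nu,\quad l=0,1.
\]
By (\ref{poles}), the functions $f_a$ belong to the span of $\widehat u_1,\dots,\widehat u_r$, and
\begin{equation}\label{gram}
\Gamma^{(l)}_{a'a}=\big((\cH_\e-\e^{-2}\mu_n-\nu_0)^lf_a,f_{a'}\big)_{L_2(\Omega)}.
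\end{equation}

Since $w_n=\e\widetilde w$ and $\Pi_\ell=1+O(\e)$, the matrix $N_\e$ has an expansion of the form (\ref{F}). By (\ref{small}) its leading term on $E_n$ is $Z'(\ell,\nu)+\k_3(\ell)P_n\cR Z(\ell,\nu)$. On the contour,
\[
F_\e^{-1}b=\sum_{m\geqslant0}\big(F_0^{-1}(F_0-F_\e)\big)^mZ(\ell,\nu)^{-1}b,\qquad b\in E_n.
\]
This gives an expansion in $\e$ whose $i$-th coefficient is analytic in $\theta$ for $\delta>0$ and is $O(\delta^{-i})$. The remainder is $O((\e/\delta)^{K+1})$. Hence $f_a$, $\Gamma^{(0)}$, $\Gamma^{(1)}$ have expansions of the same kind. By the choice of $b_a$ their leading terms are $\Psi_a$, $1$ and $0$.

We enlarge $C_0$ so that $\|\Gamma^{(0)}-1\|\leqslant1/2$. By (\ref{gram}), the row $(f_1,\dots,f_r)(\Gamma^{(0)})^{-1/2}$ is an orthonormal basis of the spectral subspace. In this basis $\cH_\e-\e^{-2}\mu_n$ has the matrix
\[
M_\e=\nu_0+(\Gamma^{(0)})^{-1/2}\,\Gamma^{(1)}\,(\Gamma^{(0)})^{-1/2}.
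\]
The binomial series yields (\ref{M}) and the expansions of the basis. Since $M_\e$ is Hermitian, we may replace the coefficients by their Hermitian parts. The proof is complete.

\section{Proof of Theorem~\ref{th3}}

In both items the threshold is simple, so $P_n\cR P_n=0$ and $\cL_n$ is a scalar Schr\"odinger operator. Let $Z_*$ solve $\cL_nZ_*=\nu Z_*$ with $Z_*(0)=1$, $Z_*'(0)=0$. We have $Z(s,\nu_0)=\Psi(s)/\Psi'(0)$. The constancy of the Wronskian and Green's formula give, at $\nu=\nu_0$,
\begin{equation}\label{wr}
Z'(\ell)=\tau:=\frac{\Psi'(\ell)}{\Psi'(0)},\qquad Z_*(\ell)=\frac1\tau,\qquad \p_\nu Z(\ell)=\frac1{\Psi'(0)\Psi'(\ell)}.
\end{equation}

\emph{Proof of item (i).} Let $n=2$ and $k:=k_1$. We identify $E_1$ and $E_2$ with $\mathbb C$ by means of $\phi_1$ and $\phi_2$, and we denote the entries of $F_\e$ by $F_{jl}$. We write $a_1(\ell)=\ee^{\ii\alpha}$ and $\vartheta:=k\ell/\e+\alpha$. By (\ref{nudep}), (\ref{init}), (\ref{approx}) and (\ref{small}),
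\begin{equation}\label{entries}
\begin{aligned}
F_{11}&=\sin\vartheta+\e\Big(\frac{\nu\ell}{2k}\cos\vartheta+h_1(\vartheta)\Big)+O(\e^2),& F_{12}&=O(\e^2),\\
F_{22}&=Z(\ell,\nu)+\e h_2(\nu)+O(\e^2),& F_{21}&=O(\e).
\end{aligned}
\end{equation}
Here $h_1$ is bounded and independent of $\nu$, and $h_2$ is independent of $\vartheta$. The remainders are holomorphic in $\nu$. We put $\lambda^{(1)}:=-h_2(\nu_0)/\p_\nu Z(\ell,\nu_0)$.

The first sequence is defined by $\sin\vartheta=1$. Along it $\det F_\e/F_{11}=F_{22}+O(\e^3)$. So there is exactly one zero near $\nu_0$, and it equals $\nu_0+\e\lambda^{(1)}+O(\e^2)$. In particular, $\lambda^{(1)}$ is real.

We choose $\sigma=\pm1$ so that the number
\[
\varkappa:=\k_3(0)\Psi'(0)-\sigma\k_3(\ell)\Psi'(\ell)
\]
has the largest modulus. Then $g^2=8\rho^2\varkappa^2/(\ell k^2)$. Consider the real part of the sum in (\ref{F}) with $K=2$ for the entry $F_{11}$, taken at $\nu=\nu_0+\e\lambda^{(1)}$. It is continuous in $\e$ and equals $\sin\vartheta+O(\e)$. Hence it vanishes along a sequence $\e\to0$ with
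\[
\sin\vartheta=O(\e),\qquad \cos\vartheta=\sigma+O(\e^2).
\]
This is the second sequence. The matrix $F_\e$ is real for real $\nu$, so $F_{11}(\nu_0+\e\lambda^{(1)})=O(\e^3)$ along it. By (\ref{entries}), $\e^{-1}\det F_\e$ converges uniformly to $\frac{\sigma\ell}{2k}(\nu-\nu_0)Z(\ell,\nu)$. Thus there are exactly two zeros in a fixed neighbourhood of $\nu_0$.

To find them we let $\nu=\nu_0+\e(\lambda^{(1)}+x)$ with bounded $x$. By (\ref{wr}) and (\ref{entries}),
\[
F_{11}=\e^2\frac{\sigma\ell x}{2k}+O(\e^3),\qquad F_{22}=\frac{\e x}{\Psi'(0)\Psi'(\ell)}+O(\e^2).
\]
For the other two entries we use (\ref{first}). At $z=\mu_2$ it gives
\begin{align*}
P_1[\Phi_1Y]_1&=-2k^{-2}\rho\k_3w_2,\\
P_2[\Phi_1Y]_1&=-2k^{-2}\rho\k_3w_1-2(q\phi_1,\phi_2)y_1 .
\end{align*}

Let $c=\phi_2$. By (\ref{init}), $y_1(0)=2\e^2k^{-2}\rho\k_3(0)+O(\e^3)$ and $w_1(0)=O(\e^2)$. By (\ref{slow}) and (\ref{fast}),
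\[
y_1(\ell)=\sigma y_1(0)+O(\e^3),\qquad w_2(\ell)=\e\tau+O(\e^2),\qquad Y(\ell)=O(\e).
\]
Therefore
\[
F_{12}=y_1(\ell)-2\e k^{-2}\rho\k_3(\ell)w_2(\ell)+O(\e^3)=\frac{2\e^2\sigma\rho\varkappa}{k^2\Psi'(0)}+O(\e^3).
\]
Let $c=\phi_1$. Then $y_2(0)=2\e k^{-1}\rho\k_3(0)+O(\e^2)$ and $\widetilde w(0)=O(\e)$. Since $Z(\ell,\nu)=O(\e)$, we get
\[
y_2(\ell)=y_2(0)/\tau+O(\e^2),\qquad y_1(\ell)=O(\e),\qquad w_1(\ell)=k\sigma+O(\e).
\]
Therefore
\[
F_{21}=y_2(\ell)-2\e k^{-2}\rho\k_3(\ell)w_1(\ell)+O(\e^2)=\frac{2\e\rho\varkappa}{k\Psi'(\ell)}+O(\e^2).
\]
Altogether,
\[
\det F_\e=\frac{\e^3\sigma\ell}{2k\Psi'(0)\Psi'(\ell)}\big(x^2-g^2+O(\e)\big),
\]
and the two zeros are $x=\pm g+O(\e)$.

For a unit vector $c=(c_1,c_2)$ in the kernel, the second row of $F_\e$ gives
\[
\frac\ell2|c_1|^2=\frac{|c_2|^2}{\Psi'(0)^2}+O(\e).
\]
By (\ref{lead}) the two sides are, up to $O(\e)$, the squared norms of $P_1u_\e c$ and $P_2u_\e c$. This proves the claim on the eigenfunctions. Finally, the first sequence forces the constant in the last claim of item~(i) to be $\lambda^{(1)}$, and the second sequence excludes this value.

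\emph{Proof of item (ii).} We start with a symmetry which holds for any rod. Let $\Sigma:=\diag(1,-1)$, and let $\check{\ }$ mark the objects obtained by replacing $(\k_1,\k_2)$ with $(-\k_1,-\k_2)$. They correspond to the rod with the frame $(\vc\tau,-\vc\eta,-\vc\beta)$. By (\ref{form}) and (\ref{sys}), $G(-\e)=-\Sigma\check G(\e)\Sigma$. Induction in (\ref{rec}) gives $\Phi_j(-\e)=\Sigma\check\Phi_j(\e)\Sigma$ and $A_j(-\e)=-\Sigma\check A_j(\e)\Sigma$. For the system (\ref{slow}) this means that
\begin{equation}\label{parity}
\widetilde A(s,\nu,-\e)=\check{\widetilde A}(s,\nu,\e).
\end{equation}

Now let $\k_1=\k_2=0$, $n=1$ and $K=6$. By (\ref{parity}) the matrix $\widetilde A$ is even in $\e$. Since $P\Phi_i=0$ for $i\geqslant1$, we have $B_{e,1}=0$ and $B_{e,2}=[PW_2^e|_{t=0}]_1$. We compute $B_{e,2}$ at $z=\mu_1$ on the vector $(0,\phi_1)$. By (\ref{first}) and (\ref{layer}), on this vector $W_1^e=(h,\p_th)$, where
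\[
h(t)=-2\k_3(e)\,\ee^{-|t|(\cS-\mu_1)^{1/2}}\cS_1^{-1}\cR\phi_1 .
\]
The function $PW_2^e=(y,w)\phi_1$ decays at infinity and satisfies
\[
\p_ty=w+\k_3(e)(h,\cR\phi_1),\qquad \p_tw=\k_3(e)(\p_th,\cR\phi_1).
\]
Hence $\p_ty=2\k_3(e)(h,\cR\phi_1)$. Integrating, we find that $y|_{t=0}$ equals $b_0$ for $e=0$ and $-b_\ell$ for $e=\ell$, where
\[
b_e:=4\k_3(e)^2\big\|(\cS-\mu_1)^{-3/4}\cR\phi_1\big\|^2_{L_2(\omega)}.
\]
Since $w_1=\e\widetilde w$, the boundary conditions in (\ref{ode}) become
\[
y_1(0)=-\big(\e^3b_0+O(\e^4)\big)\widetilde w(0),\qquad y_1(\ell)=\big(\e^3b_\ell+O(\e^4)\big)\widetilde w(\ell).
\]
The characteristic equation is therefore
\[
Z(\ell,\nu)+\e^2h_3(\nu)-\e^3\big(b_0Z_*(\ell,\nu)+b_\ell Z'(\ell,\nu)\big)+O(\e^4)=0
\]
with an entire function $h_3$. By (\ref{wr}) its root near $\nu_0$ has no term of order $\e$, and its coefficient at $\e^3$ is $b_0\Psi'(0)^2+b_\ell\Psi'(\ell)^2$. By Theorem~\ref{th1} this root is within $O(\e^4)$ of an eigenvalue of $\cH_\e-\e^{-2}\mu_1$. By Theorem~\ref{th2}(iii) it is the $m$-th one.

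\section{Proof of Theorem~\ref{th4}}

Let $\mu_n<\Lambda<\mu_{n+1}$. By the hypothesis, at each end $e$ the Taylor series of $p$ and $V$ are even. Hence $G(2e-s)=-\Sigma G(s)\Sigma$ in the sense of Taylor series at $e$. Induction in (\ref{rec}) gives, in the same sense,
\[
\Phi_i(2e-s)=\Sigma\Phi_i(s)\Sigma,\qquad A_i(2e-s)=-\Sigma A_i(s)\Sigma .
\]
So $\Phi_i(e)$ is block diagonal, and $[\Phi_i(e)(0,w)]_1=0$. By the uniqueness in Lemma~\ref{lm32}, all the layers vanish on the vectors $(0,w)$. Thus $B_e(y,w)=(1+O(\e))y$, and the boundary conditions in (\ref{ode}) reduce to $y(0)=y(\ell)=0$. The problem (\ref{ode}) splits into $n$ independent problems.

The $n$-th of them is the system (\ref{slow}) with Dirichlet conditions for $y_n$. Its determinant $\Delta_K(\e,\nu)$ is entire, and $\Delta_K(0,\nu)=\det Z(\ell,\nu)$ has a zero of order $r$ at $\nu_0$. The $r$ zeros of $\Delta_K(\e,\cdot)$ near $\nu_0$ are the branches of convergent Puiseux series in $\e$. By Theorem~\ref{th1}, for $\e>0$ they lie within $O(\e^{K-2})$ of the numbers $\nu_m(\e)$ with $r$ distinct indices $m$. In particular, they are real up to $O(\e^{K-2})$. By (\ref{parity}) the same is true for $\e<0$, because the rod with the frame $(\vc\tau,-\vc\eta,-\vc\beta)$ also satisfies the hypothesis.

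We now use Rellich's argument. Let $c\e^\alpha$, $c\neq0$, $\alpha<K-2$, be a term of one of these series. Taking $\arg\e=\pi l$, we see that $c\,\ee^{\ii\pi l\alpha}$ is real for all integers $l$. So $c$ is real and $\alpha$ is an integer. Hence each of the $r$ zeros is a real polynomial in $\e$ up to $O(\e^{K-2})$.

If $K$ is replaced with a larger number, $\Delta_K$ changes by $O(\e^{K-1})$ and the set of its $r$ zeros changes by $O(\e^{(K-1)/r})$. Therefore the collection of these polynomials stabilizes in each order as $K\to\infty$, and it defines $r$ formal power series. We let $K$ tend to infinity slowly enough as $\e\to0$, and for each $\e$ we take the $r$ eigenvalues provided by Theorem~\ref{th1}. They have these series as their asymptotic expansions. The proof is complete.

\begin{thebibliography}{99}

\bibitem{BC} D. Borisov, G. Cardone, Complete asymptotic expansions for eigenvalues of Dirichlet Laplacian in thin three-dimensional rods. \emph{ESAIM: COCV} 17 (2011), 887--908. Statements are numbered as in arXiv:0910.3907.

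\bibitem{BMT} G. Bouchitt\'e, M.L. Mascarenhas, L. Trabucho, On the curvature and torsion effects in one dimensional waveguides. \emph{ESAIM: COCV} 13 (2007), 793--808.

\bibitem{DE} P. Duclos, P. Exner, Curvature-induced bound states in quantum waveguides in two and three dimensions. \emph{Rev. Math. Phys.} 7 (1995), 73--102.

\bibitem{FK} P. Freitas, D. Krej\v ci\v r\'\i k, Location of the nodal set for thin curved tubes. \emph{Indiana Univ. Math. J.} 57 (2008), 343--376.

\bibitem{GS} I.C. Gohberg, E.I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e. \emph{Math. USSR Sb.} 13 (1971), 603--625.

\bibitem{Gr} D. Grieser, Spectra of graph neighborhoods and scattering. \emph{Proc. London Math. Soc.} 97 (2008), 718--752.

\bibitem{HL} S. Haag, J. Lampart, The adiabatic limit of the connection Laplacian. arXiv:1705.09801.

\bibitem{HLT} S. Haag, J. Lampart, S. Teufel, Generalised quantum waveguides. \emph{Ann. Henri Poincar\'e} 16 (2015), 2535--2568.

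\bibitem{HGG} X.-Y. Hou, X. Gao, H. Guo, Torsion-induced gauge structure in curved quantum waveguides. arXiv:2606.03725.

\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}. Springer, 1966.

\bibitem{KS} D. Krej\v ci\v r\'\i k, H. \v Sediv\'akov\'a, The effective Hamiltonian in curved quantum waveguides under mild regularity assumptions. \emph{Rev. Math. Phys.} 24 (2012), 1250018.

\bibitem{LT} J. Lampart, S. Teufel, The adiabatic limit of Schr\"odinger operators on fibre bundles. \emph{Math. Ann.} 367 (2017), 1647--1683.

\bibitem{MV} S. Molchanov, B. Vainberg, Scattering solutions in networks of thin fibers: small diameter asymptotics. \emph{Comm. Math. Phys.} 273 (2007), 533--559.

\bibitem{SS} J. Stockhofe, P. Schmelcher, Nonadiabatic couplings and gauge-theoretical structure of curved quantum waveguides. arXiv:1311.6925.

\bibitem{VL} M.I. Vishik, L.A. Lyusternik, Regular degeneration and boundary layer for linear differential equations with small parameter. \emph{Uspekhi Mat. Nauk} 12:5 (1957), 3--122.

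\bibitem{WT} J. Wachsmuth, S. Teufel, Constrained quantum systems as an adiabatic problem. arXiv:1005.1849.

\bibitem{Wa} W. Wasow, \emph{Asymptotic expansions for ordinary differential equations}. Interscience, 1965.

\end{thebibliography}

\end{document}
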